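\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Pe}{P_{\rm e}}

\title{An Exact Gallager--Style Formula for the Error Exponent\\
of the Typical Random Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the error exponent of the typical random code (TRC) of the i.i.d.\
ensemble under mismatched decoding, stochastic or deterministic. Merhav's
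Lagrange--dual lower bound for this problem has five parameters, one of which must
be minimized. The exact exponent turns out to be a concave maximization over three
parameters. The formula holds for memoryless channels with general alphabets, as
an almost sure limit, at all positive rates except possibly one, and this
exception cannot be removed. Restricting the range of two of the parameters gives
the exact exponent of each fractional moment of the error probability. Examples
show that the earlier bound can be too small by an arbitrarily large factor, and
that it is not tight even for maximum likelihood decoding on the erasure channel.
They also show that under mismatch, the TRC exponent is not always the larger of a
random coding exponent and an expurgation--type exponent.
\end{abstract}

\section{Introduction}

The error exponent of the typical random code (TRC) is the limit of
$-\frac1n\bE\ln\Pe$, where $\Pe$ is the error probability of a randomly drawn code
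of length $n$. It describes a code that is drawn once and then kept, and at low
rates it exceeds the random coding exponent. Barg and Forney \cite{BF02} computed
it for the binary symmetric channel, and Nazari {\it et al.}\ \cite{NAP14} bounded
it for discrete memoryless channels (DMCs). For fixed--composition codes, Merhav
\cite{trc} found its exact value under the generalized likelihood decoder (GLD) of
\cite{gld}, in the form of nested optimizations over distributions. Concentration
around the TRC exponent was studied by Tamir {\it et al.}\ \cite{TMWG} for
fixed--composition codes, and by Truong {\it et al.}\ \cite{TCFG} for maximum
likelihood (ML) decoding on DMCs.

Gallager--style expressions, which involve only a few real parameters, are easier
to evaluate. In \cite{dual}, Merhav derived such an expression for the i.i.d.\
ensemble and the mismatched GLD on a DMC. It is a lower bound with five parameters.
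One of them is subject to a minimization that need not be convex, and no matching
upper bound was given. Later, Cocco, Guill\'en i F\`abregas and Font--Segura
\cite{CGF} worked directly with fractional moments of $\Pe$. For ML decoding on
general channels they obtained the lower bound
$\max\{E_{\rm r}(R),E_{\rm ex}(2R)+R\}$, where $E_{\rm r}$ and $E_{\rm ex}$ are the
random coding and expurgated exponents, and they extended their argument to
mismatched decoding. As far as we know, the exact exponent in the setting of
\cite{dual} has remained open.

In this paper we find it. The result goes beyond \cite{dual} in three ways.
\begin{enumerate}
\item The formula comes with a matching converse. It is strictly larger than the
bound of \cite{dual} in simple examples, and the ratio of the two is unbounded.
\item It has three parameters and no minimization. Its objective is concave, and
every admissible choice of the parameters gives a guarantee at every block length.
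\item The alphabets may be infinite or continuous, and the almost sure statement
needs no moment conditions on the channel or the metric.
\end{enumerate}
The same proof gives the exponent of $\bE\{\Pe^{1/N}\}$ for every real $N\ge1$.
These exponents connect the random coding exponent to the TRC exponent. We also
confirm a conjecture of \cite{dual} on the optimal parameters in the matched case.

Section \ref{nab} fixes the notation and recalls the bound of \cite{dual}. Section
\ref{mrd} states and discusses the results, and Section \ref{proof} contains the
proofs.

\section{Notation and Background}
\label{nab}

\subsection{Notation}

Random variables are written in upper case, their values in lower case, and
$n$--vectors in bold face. Distributions, channels and nonnegative functions of
single letters are extended to $n$--vectors by taking products, and keep their
names. We write $\bE$ for expectation, $\calI\{\cdot\}$ for an indicator, $[t]_+$
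for $\max\{0,t\}$, and $D(\cdot\|\cdot)$ for divergence. Logarithms are natural and
$\ln0=-\infty$. We set $0^s=0$ for all $s\ge0$, including $s=0$.

\subsection{Background}

Let $W$ be a memoryless channel from $\calX$ to $\calY$, where both alphabets are
standard Borel spaces, and let $P$ be a distribution on $\calX$. For a rate $R>0$,
the code $\calC_n=\{\bX_1,\ldots,\bX_M\}$ has $M=\lceil e^{nR}\rceil$ codewords,
all of whose letters are drawn independently from $P$.

The decoder is specified by a measurable metric
$q:\calX\times\calY\to[0,\infty)$ and by $\beta\in(0,\infty]$. If $\beta<\infty$,
it outputs $m$ with probability proportional to $q^\beta(\bX_m,\by)$. If
$\beta=\infty$, it outputs a maximizer of $q(\bX_m,\by)$, with ties broken
uniformly. In \cite{dual}, $q(x,y)=\tilde W(y|x)$ for a channel $\tilde W$. As is
implicit there, we assume that $q(X,Y)>0$ almost surely when
$(X,Y)\sim P\times W$. Otherwise, the transmitted word would have score zero with
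probability tending to one. The average error probability is denoted by
$\Pe(\calC_n)$, and
\begin{equation}
E_{\rm trc}(R,P)=\lim_{n\to\infty}\Big[-\frac1n\bE\ln\Pe(\calC_n)\Big].
\end{equation}

\begin{theorem}[Merhav {\cite[Theorem 2]{dual}}]
\label{old}
For finite alphabets and $q=\tilde W$, the TRC exponent is at least
\begin{align*}
E_{\rm M}(R)=\sup_{\substack{\sigma,\tau\ge0\\ \sigma+\tau\le\beta}}\,
\inf_{\lambda\ge0}\,\sup_{\substack{\theta\ge0\\ \zeta\ge1+\theta}}
\bigg\{&-\zeta\ln\sum_xP(x)\bigg[\sum_{x'}P(x')
\Big(\sum_yW(y|x)H(x,x',y)\Big)^{\frac1{1+\theta}}\bigg]^{\frac{1+\theta}\zeta}\\
&-(\zeta+\theta-\lambda\tau)R\bigg\},
\end{align*}
where
\[
H(x,x',y)=\frac{q^{\sigma+\tau}(x',y)}
{q^\sigma(x,y)\big[\sum_{\tilde x}P(\tilde x)q^{1/\lambda}(\tilde x,y)\big]^{\lambda\tau}}.
\]
\end{theorem}

Let $B(x,x')=\int\sqrt{W(dy|x)W(dy|x')}$ be the Bhattacharyya coefficient. For a
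DMC, Gallager's functions \cite{Gallager68} are
\[
E_0(t)=-\ln\sum_y\Big[\sum_xP(x)W^{\frac1{1+t}}(y|x)\Big]^{1+t},\qquad
E_{\rm x}(t)=-t\ln\sum_{x,x'}P(x)P(x')B^{1/t}(x,x').
\]
They define $E_{\rm r}(R)=\max_{0\le t\le1}[E_0(t)-tR]$ and
$E_{\rm ex}(R)=\sup_{t\ge1}[E_{\rm x}(t)-tR]$. The critical rate $R_{\rm c}$ is the
derivative of $E_0$ at $t=1$.

\section{Main Result and Discussion}
\label{mrd}

\subsection{Main Result}

Define
\[
L(x,x',y)=\frac{q(x',y)}{q(x,y)},\qquad Z_s(x,x')=\int W(dy|x)L^s(x,x',y),
\]
with $L=0$ where $q(x,y)=0$. For $s\ge0$, $\rho>0$ and $\zeta\ge1$, let
\begin{equation}
\label{Lambda}
\Lambda(s,\rho,\zeta)=
\begin{cases}
\displaystyle-\zeta\ln\int P(dx)\bigg[\int W(dy|x)
\Big(\int P(dx')L^{s/\rho}(x,x',y)\Big)^{\rho}\bigg]^{1/\zeta},&\rho\le1,\\[3mm]
\displaystyle-\zeta\ln\int P(dx)\bigg[\int P(dx')Z_s^{1/\rho}(x,x')\bigg]^{\rho/\zeta},
&1\le\rho\le\zeta,\\[3mm]
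\displaystyle-\rho\ln\int P(dx')\bigg[\int P(dx)Z_s^{1/\zeta}(x,x')\bigg]^{\zeta/\rho},
&\rho\ge\zeta.
\end{cases}
\end{equation}
We call the three cases regions I, II and III. The expressions agree where the
regions meet, and they may be infinite. A triple of real numbers $(s,\rho,\zeta)$
is {\it admissible} if $\rho>0$, $\zeta\ge1$ and $0\le s\le\beta\min\{1,\rho\}$.
Set
\begin{equation}
\label{Estar}
E^*(R)=\sup_{(s,\rho,\zeta)\ \rm admissible}
\big[\Lambda(s,\rho,\zeta)-(\rho+\zeta-1)R\big].
\end{equation}
This function is nonnegative, nonincreasing and convex. Let
$R_0=\inf\{R>0:\ E^*(R)<\infty\}$.

\begin{theorem}
\label{main}
Consider the setting of Section \ref{nab}, with any $\beta\in(0,\infty]$.
\begin{enumerate}
\item[(a)] For every $R>0$ with $R\ne R_0$,
\[
\lim_{n\to\infty}\Big[-\frac1n\ln\Pe(\calC_n)\Big]=E^*(R)\qquad\mbox{almost surely},
\]
whatever the joint distribution of the codes of different lengths.
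\item[(b)] If $\iint P(dx)P(dx')[-\ln B(x,x')]<\infty$, then $R_0=0$ and
\[
E_{\rm trc}(R,P)=E^*(R)\qquad\mbox{for all }R>0.
\]
\item[(c)] If the alphabets are finite and $R>R_0$, then
$\bE\{-\frac1n\ln\Pe(\calC_n)\,|\,\Pe(\calC_n)>0\}\to E^*(R)$.
\end{enumerate}
\end{theorem}

The condition in (b) does not involve the metric. It holds for every DMC whose
zero--error capacity is zero, and for the Gaussian channel with any input of finite
variance. Some condition is needed for the mean, because $-\bE\ln\Pe=\infty$ as
soon as $\Pe=0$ has positive probability, however small. Part (c) covers this
situation.

For real $N\ge1$, let $E^{(N)}(R)$ be the supremum in (\ref{Estar}) under the
additional restriction $\max\{\rho,\zeta\}\le N$.

\begin{theorem}
\label{moments}
For all $R>0$, $N\in[1,\infty)$ and $\beta\in(0,\infty]$,
\[
\lim_{n\to\infty}\Big[-\frac Nn\ln\bE\big\{\Pe^{1/N}(\calC_n)\big\}\Big]=E^{(N)}(R).
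\]
\end{theorem}

For $N=1$ this is the familiar random coding exponent of mismatched decoding
\cite{KS93}, \cite{SMF14}, \cite{SMF15}. As $N\to\infty$, it increases to $E^*(R)$.

\subsection{Discussion}

\paragraph{The form of the expression.}
One rule produces all three lines of (\ref{Lambda}). Assign the weight $\zeta$ to
the transmitted letter $x$, the weight $\rho$ to the competing letter $x'$, and the
weight $1$ to the output $y$. Then integrate $L^s$ over the three variables in
increasing order of weight, taking the power mean of order $1/c$ over a variable of
weight $c$. The result is $e^{-\Lambda}$. Lemma \ref{gibbs} shows that $\Lambda$ is
jointly concave, so (\ref{Estar}) is a concave maximization over a convex subset of
$\mathbb{R}^3$. By Lemma \ref{upper} and Jensen's inequality, each admissible
triple gives
\[
-\bE\ln\Pe(\calC_n)\ge n\Lambda(s,\rho,\zeta)-(\rho+\zeta-1)\ln M
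\qquad\mbox{for every }n.
\]

Let $E_{\rm I}$, $E_{\rm II}$ and $E_{\rm III}$ be the suprema in (\ref{Estar}) over
the three regions. Putting $\tau=0$ and $\rho=1+\theta$ in Theorem \ref{old} gives
exactly $E_{\rm II}$. For ML decoding, an expression of the region I type occurs as
an intermediate step in \cite{CGF}, where it is then relaxed to $E_{\rm r}$.

Region III reflects a constraint that is absent from \cite{dual}. For a typical
code to contain a pair of codewords with joint type $Q_{XX'}$, it is necessary that
\begin{equation}
\label{three}
D(Q_X\|P)\le R,\qquad D(Q_{X'}\|P)\le R,\qquad D(Q_{XX'}\|P\times P)\le2R.
\end{equation}
Only the first and the third conditions are imposed in \cite{dual}. Dualizing all
three seems to call for a function--valued multiplier. The proof avoids this by
showing that the multipliers of the first two conditions never need to be positive
at the same time.

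\paragraph{The matched case.}
Here the symmetry between $x$ and $x'$ reduces (\ref{Estar}) to one parameter.

\begin{corollary}
\label{matched}
Let the alphabets be finite and let $q(x,y)=W(y|x)$.
\begin{enumerate}
\item[(a)] If $\beta\ge1$, then $E^*(R)=\max\{E_{\rm r}(R),E_{\rm ex}(2R)+R\}$.
\item[(b)] If $\beta\ge\frac12$ and $R\le R_{\rm c}$, then
$E^*(R)=E_{\rm II}(R)=E_{\rm ex}(2R)+R$.
\item[(c)] If $R\ge R_{\rm c}$, then $E_{\rm II}(R)\le E_0(1)-R$.
\end{enumerate}
\end{corollary}

The expression in (a) is not new; see \cite{BF02}, \cite{CGF} and \cite{TCFG}. Part
(b) concerns the conjecture of \cite{dual} that $\tau=0$ is optimal in Theorem
\ref{old} for all $R\le R_{\rm c}$. When the zero--error capacity is zero, we now
have $E_{\rm II}\le E_{\rm M}\le E_{\rm trc}=E_{\rm II}$ at these rates. Thus
$\tau=0$ is optimal, and it gives the true exponent.

\paragraph{Strictness of the improvement.}
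Suppose that the alphabets are finite and that, for each $y$, $q(\cdot,y)$ takes
only one positive value. Then $L\in\{0,1\}$, so $\Lambda$ does not depend on $s$.
Moreover, $H=L\cdot[P\{\tilde x:\ q(\tilde x,y)>0\}]^{-\lambda\tau}\ge L$. Letting
$\lambda\to0$ in Theorem \ref{old} gives $E_{\rm M}\le E_{\rm II}$, and therefore
\begin{equation}
\label{singular}
E_{\rm M}(R)=E_{\rm II}(R).
\end{equation}
This applies to both of the following examples, as does Theorem \ref{main}(b).

\medskip\noindent{\it Example 1.}
Take the binary erasure channel with erasure probability in $(0,1)$, uniform $P$
and $q=W$, $\beta\ge1$. By (\ref{singular}) and Corollary \ref{matched}, at every
rate strictly between $R_{\rm c}$ and capacity,
\[
E_{\rm M}(R)\le E_0(1)-R<E_{\rm r}(R)=E_{\rm trc}(R,P).
\]
In particular, $E_{\rm M}$ is not positive above the cutoff rate. The derivation of
$E_{\rm r}$ from Theorem \ref{old} in \cite{dual} rests on an assumption about the
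minimizing $\lambda$, and that assumption fails for this channel.

\medskip\noindent{\it Example 2.}
Take the z--channel, $W(0|0)=1$ and $W(0|1)=\epsilon\in(0,1)$, with the metric
$q(x,y)=\calI\{W(y|x)>0\}$.\footnote{To make this metric a channel $\tilde W$,
halve it and add an output symbol that $W$ never produces.} With $p=P(1)$,
\[
\Lambda=\begin{cases}
-\zeta\ln\big[1-p+p\,(\epsilon+(1-\epsilon)p^\rho)^{1/\zeta}\big]&\mbox{in region I},\\
-\zeta\ln\big[1-p+p\,(p+(1-p)\epsilon^{1/\rho})^{\rho/\zeta}\big]&\mbox{in region II},\\
-\rho\ln\big[p+(1-p)(1-p+p\,\epsilon^{1/\zeta})^{\zeta/\rho}\big]&\mbox{in region III}.
\end{cases}
\]
We show that each of the three regions is needed.

(i) Let $p=15/16$ and $R=1/32$. In regions I and II, Jensen's inequality gives
$\Lambda\le-\rho p\ln p\le\rho(1-p)=2\rho R$. Since $\rho\le\zeta$ there, both
$E_{\rm I}$ and $E_{\rm II}=E_{\rm M}$ are at most $1/32$, for every $\epsilon$. In
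region III, take $\rho=2\zeta$ and let $\epsilon\to0$. The objective tends to
\[
2\zeta\Big(\ln\frac{64}{61}-\frac3{64}\Big)+\frac1{32}.
\]
The coefficient of $\zeta$ is positive, and $\zeta$ is arbitrary. Hence
$E_{\rm trc}(R,P)\to\infty$ as $\epsilon\to0$, while $E_{\rm M}(R)\le1/32$.

(ii) Replacing $p$ by $1-p$ interchanges $E_{\rm II}$ and $E_{\rm III}$, and
$E_{\rm I}\le-p\ln p$ always. So for $p=1/16$, $R=1/32$ and small $\epsilon$,
$E_{\rm II}$ is strictly the largest of the three.

(iii) Let $\epsilon=1/4$, $R=p/8$ and $p\to0$. Put
$U=\sup_{\zeta\ge1}\zeta(1-\epsilon^{1/\zeta}-\frac18)$, so that $U\ge\frac34$
(take $\zeta=2$). In regions II and III, we have $\rho+\zeta-1\ge\zeta$ and
\[
\Lambda\le-\zeta\ln(1-p+p\epsilon^{1/\zeta})\le\frac{p\,\zeta(1-\epsilon^{1/\zeta})}{1-p}.
\]
Since $\zeta(1-\epsilon^{1/\zeta})\le\ln4$, it follows that
$\max\{E_{\rm II},E_{\rm III}\}\le pU+o(p)$. The random coding exponent satisfies
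$E^{(1)}\le-\ln(1-p+p\epsilon)=\frac34p+o(p)$. In region I, for fixed $\rho$ and
$\zeta$, the objective divided by $p$ tends to
$\zeta(1-\epsilon^{1/\zeta})-(\rho+\zeta-1)/8$. Hence
$E_{\rm I}\ge p(U+\frac18)-o(p)$, and for small $p$,
\[
E_{\rm trc}(R,P)=E_{\rm I}(R)>\max\{E^{(1)}(R),E_{\rm II}(R),E_{\rm III}(R)\}.
\]
So the typical code can beat the ensemble average at a rate where neither of the
two expressions based on pairwise errors is tight. In particular, the mismatched
counterpart of $\max\{E_{\rm r}(R),E_{\rm ex}(2R)+R\}$, which uses only the edges
$\zeta=1\ge\rho$ and $\rho=\zeta$ of the parameter domain, is not the TRC exponent
in general.

\paragraph{The exceptional rate.}
For the noiseless binary channel with uniform $P$ and $q=W$, we have
$\Lambda=\min\{\rho,\zeta\}\ln2$ and $R_0=\frac12\ln2$. At $R=R_0$, the probability
that all codewords are distinct tends to $e^{-1/2}$, by the birthday estimate. In
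that event $\Pe=0$, and otherwise $\Pe\ge1/M$. Thus $-\frac1n\ln\Pe$ has no
deterministic limit, and $R_0$ must be excluded from Theorem \ref{main}(a).

\section{Proof}
\label{proof}

We first bound the fractional moments of $\Pe$ from above. We then convert
$E^{(N)}$ into a minimization over distributions, and show that each distribution
yields a lower bound on $\Pe$.

\subsection{Preliminaries}

Let $\mu(dx,dx',dy)=P(dx)P(dx')W(dy|x)$. Put $\psi(t)=\min\{1,t^\beta\}$ if
$\beta<\infty$, and $\psi(t)=\calI\{t\ge1\}$ if $\beta=\infty$. Define
\[
S(\calC_n)=\frac1M\sum_m\int W(d\by|\bX_m)
\min\Big\{1,\sum_{m'\ne m}\psi\big(L(\bX_m,\bX_{m'},\by)\big)\Big\}.
\]
For finite $\beta$, the error probability given $(m,\by)$ is $t/(1+t)$, where
$t=\sum_{m'\ne m}L^\beta$. For $\beta=\infty$, it is at least $\frac12$ if some
competitor has $L\ge1$, and zero otherwise. In both cases, almost surely,
\begin{equation}
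\label{surrogate}
\tfrac12S(\calC_n)\le\Pe(\calC_n)\le S(\calC_n).
\end{equation}
It therefore suffices to prove Theorems \ref{main}(a) and \ref{moments} for $S$. In
doing so, we use only that $L$ is a measurable function with values in
$[0,\infty)$.

One degenerate case can be removed at once. Suppose that $\beta=\infty$ and
$\mu\{L>1\}=0$, and let $\tilde L=\calI\{L=1\}$. Replacing $(L,\beta)$ by
$(\tilde L,1)$ almost surely leaves $S$ unchanged. It also leaves $E^{(N)}$ and
$E^*$ unchanged: by dominated convergence, $\Lambda(s,\rho,\zeta)$ increases, as
$s\to\infty$, to the corresponding function for $\tilde L$, which does not depend
on $s$. We may thus assume that
\begin{equation}
\label{nondeg}
\beta<\infty\qquad\mbox{or}\qquad\mu\{L>1\}>0.
\end{equation}

\subsection{Upper Bound on the Error Probability}

The next lemma uses Gallager's technique, in the spirit of the moment bounds in
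\cite{dual} and \cite{CGF}.

\begin{lemma}
\label{upper}
For every admissible triple, every $N\ge\max\{\rho,\zeta\}$ and every $n$,
\[
\big(\bE\{S^{1/N}(\calC_n)\}\big)^N\le M^{\rho+\zeta-1}e^{-n\Lambda(s,\rho,\zeta)}.
\]
\end{lemma}

\begin{proof}
The left side is nonincreasing in $N$, so take $N=\max\{\rho,\zeta\}$. We use
$\psi(t)\le t^\sigma$ for $0\le\sigma\le\beta$, and
$(\sum_it_i)^\kappa\le\sum_it_i^\kappa$ for $0<\kappa\le1$.

In region I, $s/\rho\le\beta$ and $\min\{1,t\}\le t^\rho$. Hence
$S\le M^{-1}\sum_mT_m$, where
\[
T_m=\int W(d\by|\bX_m)\Big(\sum_{m'\ne m}L^{s/\rho}(\bX_m,\bX_{m'},\by)\Big)^\rho.
\]
Two applications of Jensen's inequality give
\begin{align*}
\bE S^{1/\zeta}&\le M^{1-1/\zeta}\,\bE\big\{(\bE\{T_1|\bX_1\})^{1/\zeta}\big\}\\
&\le M^{(\rho+\zeta-1)/\zeta}\int P(d\bx)\bigg[\int W(d\by|\bx)
\Big(\int P(d\bx')L^{s/\rho}\Big)^\rho\bigg]^{1/\zeta}.
\end{align*}
In regions II and III, $S\le M^{-1}\sum_m\sum_{m'\ne m}Z_s(\bX_m,\bX_{m'})$. In
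region II,
\begin{align*}
\bE S^{1/\zeta}&\le M^{1-1/\zeta}\,
\bE\Big\{\Big(\sum_{m'\ne1}Z_s^{1/\rho}(\bX_1,\bX_{m'})\Big)^{\rho/\zeta}\Big\}\\
&\le M^{(\rho+\zeta-1)/\zeta}\int P(d\bx)
\Big[\int P(d\bx')Z_s^{1/\rho}(\bx,\bx')\Big]^{\rho/\zeta}.
\end{align*}
In region III, interchange $m$ with $m'$ and $\rho$ with $\zeta$. In each case, the
final integral is the $n$--th power of its single--letter version.
\end{proof}

\subsection{Duality}

Let $\calQ$ be the convex set of distributions $Q$ of $(X,X',Y)$ with
$D(Q\|\mu)<\infty$ and $\bE_Q|\ln L|<\infty$. For $Q\in\calQ$, write
\[
D=D(Q\|\mu),\qquad\Delta=-\bE_Q\ln L.
\]
Let $D_X$, $D_{X'}$, $D_{XX'}$ and $D_{XY}$ be the divergences of the indicated
marginals of $Q$ from those of $\mu$. All the divergences are finite and convex in
$Q$, and $\Delta$ is affine. By the chain rule,
\begin{equation}
\label{super}
D_X+D_{X'}\le D_{XX'},\qquad D_{XY}+D_{XX'}\le D+D_X,\qquad D_{XY}+D_{X'}\le D,
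\end{equation}
the three gaps being $I_Q(X;X')$, $I_Q(X';Y|X)$ and $I_Q(X';X,Y)$. Define
\begin{align*}
\calL_{\rm I}&=\zeta D_X+(D_{XY}-D_X)+\rho(D-D_{XY}),\\
\calL_{\rm II}&=\zeta D_X+\rho(D_{XX'}-D_X)+(D-D_{XX'}),\\
\calL_{\rm III}&=\rho D_{X'}+\zeta(D_{XX'}-D_{X'})+(D-D_{XX'}).
\end{align*}
Then $\calL_{\rm I}-\calL_{\rm II}=(\rho-1)I_Q(X';Y|X)$ and
$\calL_{\rm II}-\calL_{\rm III}=(\rho-\zeta)I_Q(X;X')$. So in each region, the
smallest of the three is the one that carries the label of that region.

\begin{lemma}
\label{gibbs}
$\Lambda(s,\rho,\zeta)=\inf_{Q\in\calQ}
\big[s\Delta+\min\{\calL_{\rm I},\calL_{\rm II},\calL_{\rm III}\}\big]$.
In particular, $\Lambda$ is concave.
\end{lemma}

\begin{proof}
In regions I, II and III, respectively, order the variables as $(x,y,x')$,
$(x,x',y)$ and $(x',x,y)$, and let $(c_1,c_2,c_3)$ be $(\zeta,1,\rho)$,
$(\zeta,\rho,1)$ and $(\rho,\zeta,1)$. Factor $\mu=\mu_1\mu_2\mu_3$ into
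conditional distributions in that order, and let $f_1f_2f_3$ be the corresponding
factorization of $dQ/d\mu$. The relevant $\calL$ equals $\sum_ic_i\bE_Q\ln f_i$.
Put
\[
G_3=L^{s/c_3},\quad G_2=\Big(\int G_3\,d\mu_3\Big)^{c_3/c_2},\quad
G_1=\Big(\int G_2\,d\mu_2\Big)^{c_2/c_1},\quad G_0=\int G_1\,d\mu_1,
\]
so that $\Lambda=-c_1\ln G_0$. If $G_0=0$, then $L=0$ almost everywhere, $\calQ$ is
empty, and both sides are $+\infty$.

Suppose that $0<G_0<\infty$. The conditional densities $g_i=G_i/\int G_i\,d\mu_i$
are positive and finite at $\mu$--almost every point with $L>0$, and there
\begin{equation}
\label{telescope}
\sum_ic_i\ln g_i=s\ln L-c_1\ln G_0.
\end{equation}
Hence $s\Delta+\calL-\Lambda=\sum_ic_i\bE_Q\ln(f_i/g_i)\ge0$ for every $Q\in\calQ$.
Thus the infimum is at least $\Lambda$, which is also trivially true if
$G_0=\infty$.

For the reverse inequality, repeat the construction with $G_3$ multiplied by
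$\calI\{|\ln L|\le k\}$. The resulting number $G_{0,k}$ is finite, and it increases
to $G_0$ by monotone convergence. For large $k$, let $Q_k$ have the density
$g_1g_2g_3$ so obtained. Under $Q_k$, the negative part of each $\ln g_i$ is
integrable, as for any log--likelihood ratio, and the right side of
(\ref{telescope}) is bounded. So each $\ln g_i$ is integrable, and $Q_k\in\calQ$.
Taking expectations in (\ref{telescope}) shows that
$s\Delta+\calL=-c_1\ln G_{0,k}$ at $Q_k$, and this tends to $\Lambda$.

Finally, an infimum of functions that are linear in $(s,\rho,\zeta)$ is concave.
\end{proof}

Next, define
\begin{align*}
\phi_1&=D_{XY},&\phi_2&=D-R,&\phi_3&=D-R+\beta\Delta,\\
\chi_1&=D_X-R,&\chi_2&=D_{X'}-R,&\chi_3&=D_{XX'}-2R.
\end{align*}
Let $v(Q)=\max\{0,\chi_1,\chi_2,\chi_3\}$, which measures the violation of
(\ref{three}). For $\beta<\infty$, let $F(Q)=\max\{\phi_1,\phi_2,\phi_3\}$. For
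$\beta=\infty$, let $F(Q)=\max\{\phi_1,\phi_2\}$ if $\Delta<0$, and $F(Q)=\infty$
otherwise. Note that $F\ge0$. Objectives like $\max\{\phi_1,\phi_2\}$ are familiar
from \cite{CK81} and \cite{NAP14}.

\begin{lemma}
\label{duality}
Under (\ref{nondeg}), $\ \inf_{Q\in\calQ}[F(Q)+(N-1)v(Q)]\le E^{(N)}(R)$ for all
$N\in[1,\infty)$.
\end{lemma}

\begin{proof}
We may assume that $E^{(N)}(R)<\infty$. Then $\calQ$ is not empty, by Lemma
\ref{gibbs}.

First let $\beta<\infty$. We use the following form of the minimax theorem
\cite{FGH}: if the maximum of finitely many real--valued convex functions on a
convex set has a finite infimum, then some convex combination of these functions
has the same infimum. Since $F+(N-1)v$ is a maximum of twelve such functions, there
are $a_i,b_i\ge0$ with $\sum_ia_i=1$ and $\sum_ib_i\le N-1$ such that
\begin{equation}
\label{combo}
\inf_{\calQ}[F+(N-1)v]\le\inf_{\calQ}\Big[\sum_ia_i\phi_i+\sum_ib_i\chi_i\Big].
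\end{equation}

We now simplify the multipliers by uncrossing, a standard device of submodular
optimization (see, e.g., \cite{Lovasz}). The inequalities (\ref{super}) can be
written as
\[
\phi_1+\chi_2\le\phi_2,\qquad\phi_1+\chi_3\le\phi_2+\chi_1,\qquad
\chi_1+\chi_2\le\chi_3.
\]
For any one of them, we may subtract the smaller of the two coefficients on its
left side from both, and add that amount to each coefficient on its right side.
This preserves (\ref{combo}) and $\sum_ia_i$, and it does not increase
$\sum_ib_i$. After doing so for the first and then the second inequality, either
$b_2=b_3=0$ or $a_1=0$. In the latter case, we do so for the third as well, which
gives $b_1b_2=0$. Set $s=\beta a_3$, and choose $\rho$ and $\zeta$ as follows:
\[
\begin{array}{llll}
\mbox{if }b_2=b_3=0:&\rho=a_2+a_3,&\zeta=1+b_1&\mbox{(region I)};\\
\mbox{if }a_1=b_2=0:&\rho=1+b_3,&\zeta=1+b_3+b_1&\mbox{(region II)};\\
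\mbox{if }a_1=b_1=0:&\rho=1+b_3+b_2,&\zeta=1+b_3&\mbox{(region III)}.
\end{array}
\]
In each case, $s\le\beta\min\{1,\rho\}$ and $\max\{\rho,\zeta\}\le N$. Collecting
terms, the bracket on the right of (\ref{combo}) equals
$s\Delta+\calL-(\rho+\zeta-1)R$, with the $\calL$ of the indicated region. If
$\rho>0$, its infimum is at most $E^{(N)}(R)$ by Lemma \ref{gibbs}. If $\rho=0$,
raising $\rho$ to $\rho'\in(0,1]$ changes the bracket by
$\rho'(D-D_{XY}-R)\ge-\rho'R$. The infimum is then at most $E^{(N)}(R)+\rho'R$, and
we let $\rho'\to0$.

Now let $\beta=\infty$, and put $\bar E=E^{(N)}(R)$ and
$\Phi=\max\{\phi_1,\phi_2\}+(N-1)v$. The function $E^{(N)}$ is nondecreasing in
$\beta$. So the first part, applied with a finite $b\ge1$ in place of $\beta$,
gives $Q_b\in\calQ$ with
\[
\Phi(Q_b)\le\bar E+1/b,\qquad\Delta(Q_b)\le(\bar E+R+1)/b.
\]
By (\ref{nondeg}), for some $k$ we can condition $\mu$ on $\{1<L\le k\}$. This
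gives $Q^\circ\in\calQ$ with $\Delta(Q^\circ)<0$. For fixed $t\in(0,1)$ and large
$b$, the mixture $(1-t)Q_b+tQ^\circ$ has $\Delta<0$. Its value of $F+(N-1)v=\Phi$
is at most $(1-t)(\bar E+1/b)+t\Phi(Q^\circ)$, by convexity. Let $b\to\infty$ and
then $t\to0$.
\end{proof}

\subsection{Lower Bound on the Error Probability}

The next lemma counts pairs of codewords by the second moment method, as in the
mutual covering lemma \cite{EGM}. A cap on the number of competitors accounts for
the overlap of the pairwise error events.

\begin{lemma}
\label{lower}
Let $Q\in\calQ$ satisfy $F(Q)<\infty$, and let $\gamma>0$. For all large $n$, there
is a function $V\ge0$ of $\calC_n$ such that
\[
\bE V\ge\tfrac14,\qquad\bE V^2\le e^{n[v(Q)+\gamma]},\qquad
S(\calC_n)\ge e^{-n[F(Q)+\gamma]}\,V.
\]
\end{lemma}

\begin{proof}
Fix a small $\eta>0$, with $\eta<-\Delta$ if $\beta=\infty$. Let $f=dQ/d\mu$, and
let $f_X$, $f_{X'}$, $f_{XX'}$ and $f_{XY}$ be the marginal densities obtained by
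integrating $f$. Let $\calT$ be the set of triples $(\bx,\bx',\by)$ at which
$-\frac1n\ln L\le\Delta+\eta$ and the normalized logarithms of these five densities
are within $\eta$ of $D$, $D_X$, $D_{X'}$, $D_{XX'}$ and $D_{XY}$, respectively. By
the law of large numbers, $Q(\calT)\ge\frac12$ for large $n$.

On $\calT$ we have $\psi(L)\ge e^{-nh}$, where $h=\beta[\Delta+\eta]_+$ if
$\beta<\infty$, and $h=0$ if $\beta=\infty$. We also have
$f/f_{XY}\ge e^{n(D-D_{XY}-2\eta)}$ there. Since $\int f\,P(d\bx')=f_{XY}$, it
follows that for every $(\bx,\by)$,
\begin{equation}
\label{section}
P\{\bx':\ (\bx,\bx',\by)\in\calT\}\le\pi:=e^{-n(D-D_{XY}-2\eta)}.
\end{equation}

Let $K=\lfloor M/2\rfloor\ge M/3$. In the rest of this proof, $m$ ranges over
$\{1,\ldots,K\}$ and $m'$ over $\{K+1,\ldots,2K\}$. Let $\nu_m(\by)$ be the number
of indices $m'$ with $(\bX_m,\bX_{m'},\by)\in\calT$, and let $\bar\nu=1+2K\pi$.
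Define
\[
V=\frac1{K^2}\sum_{m,m'}\int W(d\by|\bX_m)\,f(\bX_m,\bX_{m'},\by)\,
\calI\{(\bX_m,\bX_{m'},\by)\in\calT,\ \nu_m(\by)\le\bar\nu\}.
\]

{\it First moment.} Fix $(\bX_m,\bX_{m'},\by)\in\calT$. By (\ref{section}), the
other $K-1$ competitors contribute at most $K\pi$ to $\nu_m(\by)$ on average. By
Markov's inequality, $\nu_m(\by)\le\bar\nu$ with conditional probability at least
$\frac12$. Hence $\bE V\ge Q(\calT)/2\ge\frac14$.

{\it Second moment.} We have $V\le K^{-2}\sum_{m,m'}u(\bX_m,\bX_{m'})$, where
\[
u(\bx,\bx')=\int W(d\by|\bx)f(\bx,\bx',\by)\,\calI\{(\bx,\bx',\by)\in\calT\}.
\]
Let $u_1(\bx)=\int u\,P(d\bx')$ and $u_2(\bx')=\int u\,P(d\bx)$. All three
functions have mean at most one. Now $u\le f_{XX'}$, and $u$ vanishes unless
$f_{XX'}\le e^{n(D_{XX'}+\eta)}$. So $u\le e^{n(D_{XX'}+\eta)}$. In the same way,
$u_1\le e^{n(D_X+\eta)}$ and $u_2\le e^{n(D_{X'}+\eta)}$. Expand the square, and
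group the terms according to which indices coincide. This gives
\[
\bE V^2\le(\bE u)^2+\frac{\bE u_1^2}K+\frac{\bE u_2^2}K+\frac{\bE u^2}{K^2}
\le16\,e^{n[v(Q)+\eta]}.
\]

{\it Comparison with $S$.} If $0\le\nu\le\bar\nu$, then
$\min\{1,\nu e^{-nh}\}\ge\nu\min\{1/\bar\nu,e^{-nh}\}$. Since $f\le e^{n(D+\eta)}$
on $\calT$,
\begin{align*}
S(\calC_n)&\ge\frac{\min\{1/\bar\nu,e^{-nh}\}}M\sum_m\int W(d\by|\bX_m)\,
\nu_m(\by)\,\calI\{\nu_m(\by)\le\bar\nu\}\\
&\ge\frac{K^2}M\,e^{-n(D+\eta)}\min\{1/\bar\nu,e^{-nh}\}\,V.
\end{align*}
Here $K^2/M\ge e^{nR}/9$ and $\bar\nu\le3\exp\{n[R-D+D_{XY}+2\eta]_+\}$. The
coefficient of $V$ is therefore at least $\frac1{27}e^{-nF_\eta}$, where
\[
F_\eta=D-R+\eta+\max\{[R-D+D_{XY}+2\eta]_+,\,h\}.
\]
Since $F_\eta\to F(Q)$ as $\eta\to0$, the lemma follows by taking $\eta$ small.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{moments}}

{\it Theorem \ref{moments}.} By Lemma \ref{upper}, the lower limit is at least
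$E^{(N)}(R)$. For $\kappa=1/N$, H\"older's inequality gives
$\bE V^\kappa\ge(\bE V)^{2-\kappa}/(\bE V^2)^{1-\kappa}$. So by Lemma \ref{lower},
\[
\big(\bE S^{1/N}\big)^N\ge4^{1-2N}\exp\{-n[F(Q)+(N-1)v(Q)+N\gamma]\}
\]
for large $n$. Let $\gamma\to0$, minimize over $Q$, and apply Lemma \ref{duality}.

\medskip\noindent
{\it Theorem \ref{main}(a).} Let $E<E^*(R)$, and choose an admissible triple whose
objective in (\ref{Estar}) exceeds $E$. By Lemma \ref{upper} and Markov's
inequality, $\Pr\{S\ge e^{-nE}\}$ decays exponentially. The Borel--Cantelli lemma
gives $\liminf_n(-\frac1n\ln S)\ge E^*(R)$ almost surely. This settles the case
$R<R_0$.

Now let $R>R_0$. Choose $\gamma>0$ with $R_1=R-\gamma>R_0$, and put
$\bar E=E^*(R_1)<\infty$. Choose $N$ so large that
$(\bar E+\gamma)/(N-1)\le\gamma/4$. Lemma \ref{duality}, at rate $R_1$, gives $Q$
with $F+(N-1)v\le\bar E+\gamma$. Hence $F\le\bar E+\gamma$ and $v\le\gamma/4$.
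Apply Lemma \ref{lower}, with $\gamma/4$ in place of $\gamma$, to a random code
$\calC'$ of size $M_1=\lceil e^{nR_1}\rceil$. By the Cauchy--Schwarz inequality,
$\Pr\{V\ge\frac18\}\ge1/(64\,\bE V^2)$. Therefore
\begin{equation}
\label{sub}
\Pr\big\{S(\calC')\ge\tfrac18e^{-n(\bar E+5\gamma/4)}\big\}\ge\tfrac1{64}e^{-n\gamma/2}.
\end{equation}

For large $n$, the code $\calC_n$ contains at least $e^{n\gamma}/4$ disjoint, and
hence independent, subcodes of size $M_1$. For each such subcode $\calC'$,
discarding terms in the definition of $S$ gives
\[
S(\calC_n)\ge\frac{M_1}MS(\calC')\ge\tfrac12e^{-n\gamma}S(\calC').
\]
It is enough that the event in (\ref{sub}) occurs for one of them. So for large $n$,
\[
\Pr\big\{S(\calC_n)<e^{-n[E^*(R-\gamma)+3\gamma]}\big\}\le\exp\{-e^{n\gamma/2}/256\}.
\]
(A doubly exponential tail was shown for fixed--composition codes in \cite{TMWG}.)
These probabilities are summable, so
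$\limsup_n(-\frac1n\ln S)\le E^*(R-\gamma)+3\gamma$ almost surely. The convex
function $E^*$ is finite, and thus continuous, on $(R_0,\infty)$. Letting
$\gamma\to0$ completes the proof of (a).

\medskip\noindent
{\it Theorem \ref{main}(b).} For any decoder, the error probabilities of messages 1
and 2 add up to at least $\int\min\{W(d\by|\bX_1),W(d\by|\bX_2)\}$. By the
Cauchy--Schwarz inequality, this is at least $\frac12B^2(\bX_1,\bX_2)$. Hence
\[
0\le-\frac1n\ln\Pe(\calC_n)\le\frac{\ln(2M)}n+\frac2n\sum_{i=1}^n[-\ln B(X_{1,i},X_{2,i})].
\]
The right side converges in $L^1$, so the variables $-\frac1n\ln\Pe(\calC_n)$ are
uniformly integrable. By (a), no positive rate is then below $R_0$, that is,
$R_0=0$. Moreover, the convergence in (a) holds also in the mean.

\medskip\noindent
{\it Theorem \ref{main}(c).} For finite alphabets, every nonzero value of $\Pe$ is
at least $e^{-cn}$, for some $c$ that does not depend on $n$. For $R>R_0$, part (a)
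gives $\Pr\{\Pe>0\}\to1$, and the claim follows by bounded convergence. \qed

\subsection{Proof of Corollary \ref{matched}}

Let $\Gamma(t)=E_0(t)$ for $0<t\le1$, and $\Gamma(t)=E_{\rm x}(\frac{1+t}2)$ for
$t\ge1$. We claim that $\Gamma(t)$ is the maximum of $\Lambda$ over all $s\ge0$,
$\rho>0$ and $\zeta\ge1$ with $\rho+\zeta-1=t$.

Substitution shows that this value is attained at $(\frac t{1+t},t,1)$ if $t\le1$,
and at $(\frac12,\frac{1+t}2,\frac{1+t}2)$ if $t\ge1$. At these points, the
infimum in Lemma \ref{gibbs} is achieved by the distribution $Q$ with density
$g_1g_2g_3$. On the triples with $W(y|x)W(y|x')>0$, it is proportional to
\begin{align*}
&P(x)P(x')[W(y|x)W(y|x')]^{\frac1{1+t}}
\Big[\sum_{\tilde x}P(\tilde x)W^{\frac1{1+t}}(y|\tilde x)\Big]^{t-1}&&(t\le1),\\
&P(x)P(x')\sqrt{W(y|x)W(y|x')}\;B^{\frac{1-t}{1+t}}(x,x')&&(t\ge1),
\end{align*}
and it is zero elsewhere. Both distributions are symmetric in $x$ and $x'$, so
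$\Delta=0$ and $D_X=D_{X'}$. Now take any triple with $\rho+\zeta-1=t$, and use the
same $Q$ in Lemma \ref{gibbs}. If $t\le1$, then $D_X=D_{X'}\le D-D_{XY}$ by
(\ref{super}), and so
\[
\Lambda\le\calL_{\rm I}\le D_{XY}+t(D-D_{XY})=\Gamma(t).
\]
If $t\ge1$, then
\[
\Lambda\le\tfrac12(\calL_{\rm II}+\calL_{\rm III})
=\tfrac{1+t}2D_{XX'}+D-D_{XX'}=\Gamma(t).
\]
This proves the claim. Since $\Lambda$ is concave, so is $\Gamma$.

The maximizing triples are admissible for all $t$ when $\beta\ge1$. In that case
$E^*(R)=\sup_{t>0}[\Gamma(t)-tR]$, which is (a). The left derivative of $\Gamma$ at
$t=1$ is $R_{\rm c}$. So for $R\le R_{\rm c}$, the supremum may be restricted to
$t\ge1$, where the maximizing triples lie in region II and are admissible for
$\beta\ge\frac12$. This gives (b). For $R\ge R_{\rm c}$, the function
$\Gamma(t)-tR$ is nonincreasing on $[1,\infty)$. Since $t\ge1$ throughout region
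II, this gives (c). \qed

\end{document}
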